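# On Multi-Spin Ising Correlation Functions with Boundary Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract**: A Bäcklund transformation of the Majorana fermion is used to determine how all the $n$-point functions of the magnetization of the Ising field theory on the half-plane depend on a boundary magnetic field $h$. For every $T\le T_c$ and $h>0$ they are given by a Pfaffian of size $2n$, built from Laplace transforms of the fermion propagator with fixed boundary condition. At $T=T_c$ this gives explicit formulas for all $n$, and the two-point function reduces to a single integral of the complete elliptic integral $K$.

## 1. Introduction

Renormalization Group flows between boundary conditions describe crossover effects at critical surfaces and near quantum impurities [1, 2, 3]. The basic example is the Ising model with a boundary magnetic field $h$, which interpolates between the free and the fixed boundary conditions [4, 5]. Its fermion remains free along the flow. The magnetization $\sigma$, however, is not local in the fermion, and its correlators are much harder to obtain.

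The known exact results for bulk spins concern the one-point function. After the lattice work of Bariev [6], Konik, LeClair and Mussardo [7] wrote it as a Fredholm determinant and derived non-linear partial differential equations in the distance and in $h$. At $T=T_c$ it was found in closed form by Chatterjee and Zamolodchikov [8]; see [3, 9] for the cylinder. For $T<T_c$, Miroshnichenko [10] obtained a linear ordinary differential equation with Painlevé III coefficients. Less is known about several spins. The existence of differential equations at $T_c$ is mentioned in [8], where they are not written down. Schuricht and Essler [11] computed the first terms of the form factor expansion of the massive two-point function. To our knowledge, no closed formula with $0<h<\infty$ has been given for any $n\geq2$, even at $T_c$.

In this paper we determine the $h$-dependence of $\langle\sigma(z_1)\cdots\sigma(z_n)\rangle_h$ for all $n$ and all $T\le T_c$. The general result is eq. (3.2), or (3.8) in Pfaffian form. Section 4 makes it explicit at $T_c$, and the critical two-point function is eq. (5.6).

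Two known ideas lie behind the derivation. The first is that a boundary condition can be changed by means of a defect line: the duality defect turns the fixed condition into the free one [12], and integrable defects generate families of boundary conditions, among them the magnetic one [13, 14, 15]. The second is that logarithmic derivatives of spin correlators can be read off from solutions of the Dirac equation [16, 17]. What we add is the image of the spin field under this change of boundary condition, and the resulting correlators.

We first collect the standard properties of the continuum theory which are our starting point. Let $w=x+it$, with the boundary at $t=0$, and let $m\ge0$ be the mass in the low temperature phase. We write the fermion as $\Psi=(u,v)$, with $\psi=u+iv$, $\bar\psi=u-iv$, $\psi(w)\psi(w')\sim 1/(w-w')$ and $\bar\psi(w)\bar\psi(w')\sim 1/(\bar w-\bar w')$. It obeys the Dirac equation

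$$(\partial_t+m)u+\partial_xv=0,\qquad(\partial_t-m)v-\partial_xu=0. \tag{1.1}$$

The boundary condition is [5, 8]

$$\partial_xv+\lambda u=0\quad\text{at }t=0,\qquad \lambda=h^2/2 . \tag{1.2}$$

Here $h>0$ is normalized as in [5, 7], so that the parameter $\kappa$ of those papers is $1-\lambda/m$. The limit $h\to\infty$ is the fixed condition $u=0$, with the boundary spins up.

Consider a solution of (1.1) which changes sign around a point $z$ and is $O(|\zeta|^{-1/2})$, where $\zeta=w-z$. It has the expansion

$$\begin{aligned}\psi&=A\zeta^{-1/2}+C\zeta^{1/2}-im\bar A\,\bar\zeta^{1/2}+O(|\zeta|^{3/2}),\\ \bar\psi&=\bar A\bar\zeta^{-1/2}+\bar C\bar\zeta^{1/2}+imA\,\zeta^{1/2}+O(|\zeta|^{3/2}),\end{aligned}\tag{1.3}$$

with four independent coefficients. Let $\mu$ be the disorder field and $\omega=e^{i\pi/4}$. The operator product expansions are [8, 18]

$$\begin{aligned}\Psi(w)\sigma(z):&\quad(A,\bar A,C,\bar C)=2^{-1/2}\,(\bar\omega,\ \omega,\ 4\bar\omega\partial,\ 4\omega\bar\partial)\,\mu(z),\\ \Psi(w)\mu(z):&\quad(A,\bar A,C,\bar C)=2^{-1/2}\,(\omega,\ \bar\omega,\ 4\omega\partial,\ 4\bar\omega\bar\partial)\,\sigma(z).\end{aligned}\tag{1.4}$$

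The phases are adapted to the signs in (1.1). With them, the bulk ratio $\langle\Psi\mu\rangle/\langle\sigma\rangle$ for $m>0$ is the decaying solution

$$f_0(\zeta):\qquad\psi=\omega\,e^{-m|\zeta|}/\sqrt{2\zeta},\qquad\bar\psi=\bar\omega\,e^{-m|\zeta|}/\sqrt{2\bar\zeta}. \tag{1.5}$$

We call a singularity *of spin type* if $(A,\bar A)$ is a multiple, possibly zero, of $(\bar\omega,\omega)$.

We shall also use Wick's theorem in the presence of spin fields, and the usual large distance properties. Namely, correlators cluster, and they decay at least as the inverse distance when one fermion is moved away from all the other fields.

## 2. Fixed and magnetic boundary conditions for the fermion

For any two solutions $f,g$ of (1.1), the one-form

$$\Omega(f,g)=(u_fv_g+v_fu_g)\,dx+(u_fu_g-v_fv_g)\,dt=\frac1{2i}\left(\psi_f\psi_g\,dw-\bar\psi_f\bar\psi_g\,d\bar w\right) \tag{2.1}$$

is closed. The magnetic field will enter only through the plane wave solution

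$$E=(1,-i\rho)\,e^{\theta},\qquad\theta(w)=i\lambda\rho\,x-(\lambda-m)t,\qquad\rho=\sqrt{1-2m/\lambda}, \tag{2.2}$$

where $\rho$ is non-negative or positive imaginary. Since $\lambda(1+\rho^2)=2(\lambda-m)$, one has

$$\Omega(E,E)=-\lambda^{-1}\,d\,e^{2\theta},\qquad4\partial\theta=i\lambda(1+\rho)^2,\qquad4\bar\partial\theta=-i\lambda(1-\rho)^2. \tag{2.3}$$

Fix an angle $0<\varphi\le\pi/2$ such that $E$ decays along the rays $\Gamma(w)=\{w+se^{i\varphi},\ s\ge0\}$. For $\lambda>m$ one can take $\varphi=\pi/2$. For $\lambda\le m$ any sufficiently small $\varphi$ will do.

Given a solution $f=(u,v)$, define

$$Y(w)=e^{-\theta(w)}\int_{\Gamma(w)}\Omega(E,f),\qquad \mathcal Bf=(\tilde u,\tilde v)=(v+i\lambda\rho Y,\ -u+\lambda Y). \tag{2.4}$$

Suppose that $e^\theta Y$ is a primitive of $-\Omega(E,f)$; we verify this below in the case we need. Then

$$\partial_xY=-i\lambda\rho Y-v+i\rho u,\qquad\partial_tY=(\lambda-m)Y-u-i\rho v, \tag{2.5}$$

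and the map $\mathcal B$ has four properties.

(i) *It preserves the Dirac equation.* From (1.1) and (2.5),

$$\begin{aligned}(\partial_t+m)\tilde u+\partial_x\tilde v&=(2m-\lambda+\lambda\rho^2)\,v=0,\\ (\partial_t-m)\tilde v-\partial_x\tilde u&=(2m-\lambda+\lambda\rho^2)(u-\lambda Y)=0 .\end{aligned}$$

(ii) *It turns the fixed boundary condition into (1.2).* Indeed

$$\partial_x\tilde v+\lambda\tilde u=-(\partial_x-i\lambda\rho)u ,$$

which vanishes on the boundary if $u$ does.

(iii) *It annihilates $E$.* For $f=E$, eq. (2.3) gives $Y=e^\theta/\lambda$, and hence $\mathcal BE=0$.

(iv) *It exchanges the two kinds of singularity in (1.4).* Let $f$ have the expansion (1.3), and let $Y(z)=0$. Then

$$Y=i(1+\rho)A\,\zeta^{1/2}-i(1-\rho)\bar A\,\bar\zeta^{1/2}+O(|\zeta|^{3/2}).$$

The chiral components of $\mathcal Bf$ are $-i\psi+i\lambda(1+\rho)Y$ and $i\bar\psi-i\lambda(1-\rho)Y$. Using (2.3), we find that $\mathcal B$ acts on the coefficients as

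$$(A,\bar A,C,\bar C)\ \longmapsto\ \big(-iA,\ \ i\bar A,\ \ -i(C-4A\,\partial\theta),\ \ i(\bar C-4\bar A\,\bar\partial\theta)\big). \tag{2.6}$$

## 3. $n$-point functions of the magnetization operator

Let $z_j=x_j+it_j$, $j=1,\dots,n$, be points whose rays $\Gamma_j=\Gamma(z_j)$ are disjoint. The remaining configurations are reached by continuity. To each point we attach the field

$$\Phi(z_j)=\sqrt{\frac{2\lambda}{\pi}}\;e^{-\theta(z_j)}\,Q_j\,\mu(z_j),\qquad Q_j=\int_{\Gamma_j}\Omega(E,\Psi). \tag{3.1}$$

The sign of $\Psi(w)\mu(z_j)$ on $\Gamma_j$ is fixed by (1.4) with $\arg\zeta=\varphi$. We are going to show that

$$\boxed{\ \langle\sigma(z_1)\cdots\sigma(z_n)\rangle_h=\langle\Phi(z_1)\cdots\Phi(z_n)\rangle_{\rm fix}\ } \tag{3.2}$$

for all $n$, all $m\geq0$ and all $h>0$. When $\lambda>m$ the rays may be taken vertical, and the right hand side is

$$\Big(\frac h{\sqrt\pi}\Big)^{n}\int_0^\infty\! ds_1\cdots ds_n\ e^{-(\lambda-m)\sum_j s_j}\,\Big\langle\prod_{j=1}^n(u+i\rho v)(z_j+is_j)\,\mu(z_j)\Big\rangle_{\rm fix}.$$

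To derive (3.2), write $\sigma_j=\sigma(z_j)$, $\mu_j=\mu(z_j)$, and

$$S=\langle\sigma_1\cdots\sigma_n\rangle_h,\qquad W=\langle Q_1\mu_1\cdots Q_n\mu_n\rangle_{\rm fix}.$$

We shall compare the two solutions of the Dirac equation

$$F(w)=\langle\Psi(w)\,\mu_1\sigma_2\cdots\sigma_n\rangle_h,\qquad f(w)=\langle\Psi(w)\,Q_1\sigma_1\,Q_2\mu_2\cdots Q_n\mu_n\rangle_{\rm fix}. \tag{3.3}$$

Place the branch cuts along the rays. The fermion changes sign across a cut, so $Q_j=\frac12\int_{C_j}\Omega(E,\Psi)$, where $C_j$ is a hairpin contour around $\Gamma_j$. In this form $Q_j$ resembles a screening charge [19]. The contour can be held fixed when $z_j$ is varied.

In the definition of $f$, the point $w$ lies outside all the hairpins. Since these may be arbitrarily thin, $f$ is defined on the whole cut half-plane. Let $f^{(j)}$ be the same expression with $w$ inside $C_j$. This function changes sign across $\Gamma_j$, and its expansion at $z_j$ is given by (1.4). When $C_j$ is moved through $w$, the poles of $\psi\psi$ and $\bar\psi\bar\psi$ leave a residue proportional to $E(w)$. Hence, in a half-strip around $\Gamma_j$,

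$$f=f^{(j)}+c_jE . \tag{3.4}$$

The coefficient $c_j$ is proportional to the correlator with $\Psi(w)$ and $Q_j$ removed. It does not depend on $w$, and it is the same on both sides of the cut.

Next we show that

$$I_j\equiv\int_{C_j}\Omega(E,f)=0 . \tag{3.5}$$

The quantity $I_j$ is a double integral over two nested hairpins, with $w$ on the outer one. Its integrand is antisymmetric in the two fermions. Exchanging them gives $I_j=-\int_{C_j}\Omega(E,f^{(j)})$. On the other hand, (2.3) gives $\int_{C_j}\Omega(E,E)=0$, so (3.4) implies $I_j=+\int_{C_j}\Omega(E,f^{(j)})$. This proves (3.5).

Eq. (3.5) has two consequences. First, the integral in (2.4) does not jump when the ray $\Gamma(w)$ sweeps across $\Gamma_j$. It is therefore a primitive of $-\Omega(E,f)$ on the whole cut half-plane, as required in Section 2. Second, $\int_{\Gamma_j}\Omega(E,f^{(j)})=0$, so the function $Y$ associated with $f^{(j)}$ vanishes at $z_j$, as required in (iv).

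We can now describe $\mathcal Bf$. By (i) and (ii) it satisfies (1.1) and (1.2). By (iii) and (3.4) it equals $\mathcal Bf^{(j)}$ near $\Gamma_j$, so it simply changes sign across each cut.

It is also $O(1/|w|)$ at infinity. Indeed, $E$ decays exponentially along the hairpins, and these can be kept at a fixed distance from $w$, using (3.4) when $w$ is close to a ray. Hence $f=O(1/|w|)$. The same bound follows for $Y$, because $|w+se^{i\varphi}|\ge|w|\sin\varphi$ in the half-plane.

It remains to look at the singularities. For $j\ne1$, the function $f^{(j)}$ has $(A,\bar A)\propto(\omega,\bar\omega)$. By (2.6), the singularity of $\mathcal Bf$ at $z_j$ is of spin type, like that of $F$. At $z_1$, up to an overall sign which we absorb in $f$, the coefficients of $f^{(1)}$ are $2^{-1/2}(\bar\omega,\omega,4\bar\omega\partial_1,4\omega\bar\partial_1)W$. Therefore the coefficients at $z_1$ are

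$$\begin{aligned}\mathcal Bf:&\quad-2^{-1/2}\big(\omega,\ \bar\omega,\ 4\omega(\partial_1-\partial\theta),\ 4\bar\omega(\bar\partial_1-\bar\partial\theta)\big)\,W,\\ F:&\quad\phantom{-}2^{-1/2}\big(\omega,\ \bar\omega,\ 4\omega\partial_1,\ 4\bar\omega\bar\partial_1\big)\,S .\end{aligned}\tag{3.6}$$

The combination $S\,\mathcal Bf+WF$ has $A=\bar A=0$ at $z_1$. It is thus a decaying solution of (1.1), (1.2), all of whose singularities are of spin type. In Appendix A we prove that such a solution is zero. The vanishing of its coefficients $C$ and $\bar C$ at $z_1$ gives

$$S\,(\partial_1-\partial\theta)W=W\,\partial_1S,\qquad S\,(\bar\partial_1-\bar\partial\theta)W=W\,\bar\partial_1S . \tag{3.7}$$

The same argument applies to every $z_j$. Since $S>0$, the ratio of the two sides of (3.2) is constant on each connected set of configurations with disjoint rays.

To find the constant, let $z_j\to Lz_j$ with $L\to\infty$, which keeps the rays disjoint. Then $S/\langle\sigma_1\cdots\sigma_n\rangle_{\rm fix}\to1$. For $m>0$ both correlators tend to the $n$-th power of the bulk magnetization, and for $m=0$ the dilatation is equivalent to $h\to\infty$.

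On the right hand side of (3.2), the exponential weights keep each fermion at a finite distance from its own $z_j$. By clustering for $m>0$, and by (1.4) for $m=0$,

$$\frac{\langle\Phi(z_1)\cdots\Phi(z_n)\rangle_{\rm fix}}{\langle\sigma_1\cdots\sigma_n\rangle_{\rm fix}}\ \longrightarrow\ \left[\sqrt{\frac{2\lambda}\pi}\int_{\Gamma(0)}\Omega(E,f_0)\right]^n .$$

The last integrand decays exponentially for $\varphi\le\arg\zeta\le\pi/2$, so the ray can be turned to the vertical. There $f_0=(e^{-ms}/\sqrt{2s},\,0)$, and the integral equals $\int_0^\infty e^{-\lambda s}ds/\sqrt{2s}=\sqrt{\pi/2\lambda}$. The constant is therefore 1, which establishes (3.2).

Wick's theorem reduces (3.2) to integrals of dimension at most two. By (1.4), $\Phi(z_j)=q_jb_j\,\sigma_j$, where

$$q_j=\sqrt{2\lambda/\pi}\;e^{-\theta(z_j)}Q_j,\qquad b_j=\lim_{w\to z_j}\sqrt2\,\omega\,(w-z_j)^{1/2}\psi(w).$$

The limit is taken along $\Gamma_j$, before the integration in $q_j$. Both operators are linear in the fermion. Let $\langle\!\langle X\rangle\!\rangle=\langle X\sigma_1\cdots\sigma_n\rangle_{\rm fix}/\langle\sigma_1\cdots\sigma_n\rangle_{\rm fix}$ and $(\xi_1,\dots,\xi_{2n})=(q_1,b_1,\dots,q_n,b_n)$. Then

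$$\boxed{\ \langle\sigma_1\cdots\sigma_n\rangle_h=\langle\sigma_1\cdots\sigma_n\rangle_{\rm fix}\ \operatorname{Pf}\big[\langle\!\langle\xi_a\xi_b\rangle\!\rangle\big]_{1\le a<b\le2n}\ } \tag{3.8}$$

The choice of sheet for the fermion on $\Gamma_j$ is immaterial, because changing it reverses both $q_j$ and $b_j$. The propagator $\langle\!\langle\Psi\Psi\rangle\!\rangle$ does not depend on $h$, so the whole dependence on the field is in the elementary weights defining the $q_j$.

## 4. Massless limit of the $n$-point functions

For $m=0$ we have $\rho=1$ and $\theta=i\lambda w$. Only $\psi$ appears:

$$q_j=\sqrt{\frac{2\lambda}\pi}\int_0^\infty ds\,e^{-\lambda s}\,\psi(z_j+is),\qquad b_j=\lim_{s\to0}\,i\sqrt{2s}\;\psi(z_j+is). \tag{4.1}$$

For $\varepsilon\in\{\pm1\}^n$ define

$$\eta_{jl}=\left|\frac{z_j-z_l}{z_j-\bar z_l}\right|,\qquad Z_\varepsilon=\prod_{j<l}\eta_{jl}^{\,\varepsilon_j\varepsilon_l/2},\qquad Z=\sum_\varepsilon Z_\varepsilon,\qquad\beta_l(w)=\sqrt{\frac{w-z_l}{w-\bar z_l}} .$$

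With the normalization $\sigma(z)\sigma(0)\sim|z|^{-1/4}$, the fixed correlator is [20, 17]

$$\langle\sigma_1\cdots\sigma_n\rangle_{\rm fix}=\big(2^{-n/2}Z\big)^{1/2}\prod_j(2t_j)^{-1/8}. \tag{4.2}$$

The propagator has a form familiar from bosonization [21], which we verify in Appendix B:

$$G(w,w')=\langle\!\langle\psi(w)\psi(w')\rangle\!\rangle=\frac1{w-w'}\sum_\varepsilon\frac{Z_\varepsilon}Z\prod_l\left(\frac{\beta_l(w)}{\beta_l(w')}\right)^{\varepsilon_l}. \tag{4.3}$$

Eqs. (3.8) and (4.1)–(4.3) give every critical $n$-point function explicitly.

For $n=1$ one finds $\langle\!\langle\psi(z+is)\,b\rangle\!\rangle=\sqrt{t/(s(s+2t))}$, and so

$$\langle\sigma\rangle_h=2^{1/4}(2t)^{-1/8}\sqrt{2\lambda t/\pi}\;e^{\lambda t}K_0(\lambda t). \tag{4.4}$$

This is the result of [8], normalization included.

For general $n$, the double integrals $\langle\!\langle q_jq_l\rangle\!\rangle$ reduce to single ones. Let $R(w)=\prod_l(w-z_l)(w-\bar z_l)$, and denote its derivative by $\dot R$. Eq. (4.3) has the form

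$$G(w,w')=\frac{P(w,w')}{(w-w')\sqrt{R(w)R(w')}},$$

where $P$ is a symmetric polynomial with $P(w,w)=R(w)$. Hence $P-\frac12[R(w)+R(w')]$ is divisible by $(w-w')^2$. For the remaining part we use the identity

$$\partial_w\frac{\sqrt{R(w)}}{(w-w')\sqrt{R(w')}}+\partial_{w'}\frac{\sqrt{R(w')}}{(w-w')\sqrt{R(w)}}=\frac{N(w,w')}{\sqrt{R(w)R(w')}},$$

in which

$$N=\frac{\frac12[\dot R(w)+\dot R(w')](w-w')-R(w)+R(w')}{(w-w')^2}$$

is a polynomial. Multiply the identity by $e^{i\lambda(w+w')}$ and integrate by parts over $\Gamma_j\times\Gamma_l$. There are no end-point terms, since $R(z_j)=R(z_l)=0$. Under the integral we may therefore replace

$$\frac{R(w)+R(w')}{w-w'}\ \longrightarrow\ \frac i\lambda\,N(w,w'). \tag{4.5}$$

The integrand is now a polynomial divided by $\sqrt{R(w)R(w')}$, and it factorizes term by term. The entries $\langle\!\langle q_jb_l\rangle\!\rangle$ have a polynomial numerator as well, because $P(w,z_l)$ is divisible by $w-z_l$.

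The $n$-point function is thus $\lambda^{n/2}e^{-i\lambda\sum_j z_j}$ times a finite linear combination of products $J_1^{(k_1)}\cdots J_n^{(k_n)}$ of $\lambda$-derivatives of the functions

$$J_j(\lambda)=\int_{\Gamma_j}\frac{e^{i\lambda w}\,dw}{\sqrt{R(w)}} . \tag{4.6}$$

The coefficients are algebraic in the coordinates and polynomial in $1/\lambda$. From $\int_{\Gamma_j}d\big(e^{i\lambda w}\sqrt R\big)=0$, all the $J_j$ satisfy the same linear equation of order $2n$,

$$\big[\,2i\lambda\,R(-i\partial_\lambda)+\dot R(-i\partial_\lambda)\big]J_j=0 . \tag{4.7}$$

For $n=1$ and $x_1=0$ this is Bessel's equation.

## 5. Two-point function of the magnetization operator

We keep $m=0$, take $n=2$, and choose the origin so that $x_1+x_2=0$. Put

$$x=x_1-x_2,\quad t_{12}=t_1-t_2,\quad\bar t=t_1+t_2,\quad r=\sqrt{x^2+t_{12}^2},\quad\bar r=\sqrt{x^2+\bar t^{\,2}},$$

and $p_j(w)=(w-z_j)(w-\bar z_j)$. The correlators at the two ends of the flow are [1]

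$$\langle\sigma_1\sigma_2\rangle_{\rm fix/free}=(4t_1t_2)^{-1/8}(r\bar r)^{-1/4}(\bar r\pm r)^{1/2}. \tag{5.1}$$

As shown in Appendix B, the three terms of the Pfaffian combine into

$$\frac{\langle\sigma_1\sigma_2\rangle_h}{\langle\sigma_1\sigma_2\rangle_{\rm free}}=\frac{2\lambda}\pi\int_0^\infty\! ds\,ds'\,e^{-\lambda(s+s')}\;\frac{p_1(w)p_2(w')+p_2(w)p_1(w')+r\bar r\,(w-w')^2}{2(w-w')\sqrt{R(w)R(w')}} . \tag{5.2}$$

Here $w=z_1+is$ and $w'=z_2+is'$. The branch is fixed by $\sqrt{R(w)R(w')}\simeq2\bar r\,(z_1-z_2)\sqrt{t_1t_2ss'}$ for small $s,s'$.

Set $w+w'=i\tau$, so that $\tau=\bar t+s+s'$. Since $R$ has no cubic term, $N=i\tau(w-w')$. Moreover,

$$p_1(w)p_2(w')+p_2(w)p_1(w')-R(w)-R(w')=-\prod_{j=1,2}\big[p_j(w)-p_j(w')\big]=(w-w')^2(\tau^2+x^2).$$

With the replacement (4.5), the right hand side of (5.2) becomes

$$\frac1\pi\int_{\bar t}^\infty d\tau\,e^{-\lambda(\tau-\bar t)}\big[\lambda(\tau^2+x^2+r\bar r)-\tau\big]\,D(\tau),\qquad D(\tau)=\int_0^{\tau-\bar t}\frac{(w-w')\,ds}{\sqrt{R(w)R(w')}} , \tag{5.3}$$

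where the last integral is taken at fixed $\tau$.

To evaluate $D$, introduce $X=(w-w')^2/4$, so that $dX=i(w-w')\,ds$. Let $X_1,X_2,X_{\bar1},X_{\bar2}$ be the values of $(a-i\tau/2)^2$ at $a=z_1,z_2,\bar z_1,\bar z_2$. Then $R(w)R(w')=\prod_a(X_a-X)$. Thus $D$ is a complete elliptic integral, taken from $X_1$ to $X_2$. The difference of two roots is $(a-a')(a+a'-i\tau)$, which gives

$$(X_1-X_2)(X_{\bar2}-X_{\bar1})=r^2(\tau^2-\bar t^{\,2}),\qquad(X_1-X_{\bar2})(X_2-X_{\bar1})=\bar r^2(\tau^2-t_{12}^2). \tag{5.4}$$

The Möbius map sending $X_1,X_2,X_{\bar1}$ to $0,1,\infty$ sends $X_{\bar2}$ to $1/k^2$, where $k^2$ is the ratio of the two expressions (5.4). Hence

$$D(\tau)=\frac{2K(k)}{\bar r\sqrt{\tau^2-t_{12}^2}},\qquad K(k)=\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-k^2\sin^2\phi}} . \tag{5.5}$$

The branch is determined at $\tau\to\bar t$, where the path is a short arc and (5.3) gives directly $D=\pi/(2\bar r\sqrt{t_1t_2})$. Both sides of (5.5) are analytic for $\tau>\bar t$, so it holds on the whole range. We arrive at

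$$\boxed{\ \langle\sigma_1\sigma_2\rangle_h=\langle\sigma_1\sigma_2\rangle_{\rm free}\;\frac2{\pi\bar r}\int_{\bar t}^\infty d\tau\;e^{-\lambda(\tau-\bar t)}\,\frac{\lambda(\tau^2+x^2+r\bar r)-\tau}{\sqrt{\tau^2-t_{12}^2}}\;K\!\left(\frac r{\bar r}\sqrt{\frac{\tau^2-\bar t^{\,2}}{\tau^2-t_{12}^2}}\right)\ } \tag{5.6}$$

with $\lambda=h^2/2$. This holds for any two distinct points, including $x=0$. The expression is real, which was not apparent in (5.2). Three limits can be compared with known results.

(i) For $h\to\infty$ the integral localizes at $\tau=\bar t$. The factor multiplying the free correlator tends to $(\bar r+r)/\sqrt{\bar r^2-r^2}$, and we recover the fixed correlator (5.1).

(ii) For $h\to0$ the integral (5.2) is dominated by large $s,s'$, where the last factor tends to ${\rm sgn}(x)/(w-w')$. Its integral against $e^{-\lambda(s+s')}$ is asymptotic to $\pi/2\lambda$, and we recover the free correlator.

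(iii) For $r\to0$ at fixed $\bar t=2t$, one has $K=\pi/2+O(r^2)$. The integral can be done in terms of the exponential integral, and

$$\langle\sigma_1\sigma_2\rangle_h=r^{-1/4}\Big[1+\frac r2\,\epsilon_0(t,h)+O(r^2)\Big],\qquad\epsilon_0=-\frac1{2t}\Big[1+2h^2t\,e^{h^2t}\,{\rm Ei}(-h^2t)\Big].$$

This is the operator product expansion of two spins, with the correct structure constant $1/2$. The function $\epsilon_0$ is the massless one-point function of the energy found in [7], with the overall sign fixed by its free value $-1/2t$.

Neither (ii) nor (iii) was used in the derivation, so they are independent tests of (3.2).

## 6. Concluding Remarks

We have shown that switching on a boundary magnetic field is equivalent to keeping the boundary fixed and replacing each spin by the field (3.1). The dependence on $h$, which in [7] was governed by non-linear equations already for one spin, is thereby obtained by quadratures for any number of spins. Correlators with insertions of the energy operator follow by fusing pairs of spins.

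At $T=T_c$ the solution is completely explicit. For $T<T_c$ it is an exact reduction to the fixed boundary condition: the correlator and the propagator in (3.8) remain transcendental functions of the positions, but they do not involve $h$.

The derivation is made within the continuum theory defined in Section 1, and we have not addressed the convergence of the lattice model. Nor have we treated $T>T_c$, where the fixed boundary carries a fermionic zero mode and the decay at infinity used in Appendix A fails.

## Appendix A

Let $f=(u,v)$ be a solution of (1.1) with $m\ge0$ which changes sign around each $z_j$, has singularities of spin type there, and is $O(1/|w|)$ at infinity. Suppose it satisfies either (1.2) with $\lambda>0$, or the fixed condition. Here we prove that $f=0$. We use the primitive of the square of the fermion, as in [22].

All the conditions hold separately for the real and imaginary parts of $(u,v)$, so we may assume that $f$ is real. Define $H$ by

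$$dH=\Omega(f,f)=2uv\,dx+(u^2-v^2)\,dt={\rm Im}\,(\psi^2dw).$$

Near $z_j$ we have $\psi^2=-ia_j^2/\zeta+O(1)$ with $a_j$ real. Hence $H$ is single valued, and $H=-a_j^2\log|\zeta|+O(1)$. Away from these points, (1.1) gives

$$\Delta H=-2m\,(u^2+v^2)\le0 .$$

Thus $H$ is superharmonic in the whole half-plane. Since $|\nabla H|=u^2+v^2=O(|w|^{-2})$, it has a limit at infinity, which we set to zero.

Assume (1.2). On the boundary $\partial_xH=2uv=-\partial_x(v^2)/\lambda$, so $H=-v^2/\lambda$ there. If $H$ took negative values, its minimum would be attained at a boundary point with $v\ne0$. At that point $\partial_xH=0$ forces $u=0$. Then $\partial_tH=-v^2<0$, which is impossible at a minimum. Hence $H\ge0$. It follows that $v=0$ on the boundary, and by (1.2) also $u=0$.

It remains to treat the case $u=0$ on the boundary. Then $H=0$ on the boundary and $H\geq0$ inside, while $\partial_tH=-v^2\le0$ at $t=0$. By Hopf's lemma $H\equiv0$, and therefore $f=0$.

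## Appendix B

We first verify (4.3). For fixed $w'$, consider the pair $(\psi,\bar\psi)=(G(w,w'),-G(\bar w,w'))$, where $\beta_l(\bar w)=1/\overline{\beta_l(w)}$. It satisfies the fixed boundary condition, decays as $1/|w|$, and has the correct pole and monodromies. By Appendix A, it equals the propagator if its singularities at the $z_j$ are of spin type.

Near $z_j$ we have $\beta_j(w)^{-1}\simeq\omega\sqrt{2t_j/\zeta}$ and $\beta_j(\bar w)\simeq\bar\omega\sqrt{2t_j/\bar\zeta}$. So $A$ comes from the terms with $\varepsilon_j=-1$, and $\bar A$ from those with $\varepsilon_j=+1$. Compare two terms which differ only in $\varepsilon_j$. Raising $\varepsilon_j$ multiplies $Z_\varepsilon$ by $\prod_{l\ne j}\eta_{jl}^{\varepsilon_l}$, and this factor is cancelled by $\beta_l(\bar z_j)=\beta_l(z_j)/\eta_{jl}$. The factors depending on $w'$ agree, because

$$\frac{\beta_j(w')}{z_j-w'}=\frac{\beta_j(w')^{-1}}{\bar z_j-w'} .$$

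Hence $(A,\bar A)\propto(\omega,-\bar\omega)=i(\bar\omega,\omega)$, as required.

We now derive (5.2). Write $z_{12}=z_1-z_2$, and note that $p_2(z_1)p_1(z_2)=z_{12}^2\bar r^2$ and $\bar r^2-r^2=4t_1t_2$. Let

$$P_0=\tfrac12\big[p_1(w)p_2(w')+p_2(w)p_1(w')\big].$$

Each pair of terms $\pm\varepsilon$ in (4.3) gives a symmetric polynomial of degree two in each variable, equal to $R$ on the diagonal. It therefore differs from $P_0$ by a multiple of $(w-w')^2$, which is found by setting $w=z_1$, $w'=z_2$. The result is $P_0-\frac12\bar r^2(w-w')^2$ for $\varepsilon_1=\varepsilon_2$, and $P_0-\frac12r^2(w-w')^2$ for $\varepsilon_1=-\varepsilon_2$. The two weights are in the ratio $r:\bar r$, so

$$P=P_0-\tfrac12\,r\bar r\,(w-w')^2 .$$

Put $g(w,w')=P/(w-w')$. Then $g(z_1,z_2)=\frac12z_{12}\,\bar r(\bar r-r)$. The functions $g(w,z_1)$ and $g(w,z_2)$ are linear in $w$. They take the values $it_1p_2(z_1)$ at $w=z_1$ and $it_2p_1(z_2)$ at $w=z_2$, respectively. Their antisymmetrized product is a multiple of $w-w'$, and evaluating it at $w=z_1$, $w'=z_2$ gives

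$$g(w,z_1)\,g(w',z_2)-g(w,z_2)\,g(w',z_1)=-r\bar r\;g(z_1,z_2)\,(w-w').$$

By Wick's theorem, it follows that

$$\langle\!\langle\psi(w)\,b_1\,\psi(w')\,b_2\rangle\!\rangle=-\langle\!\langle b_1b_2\rangle\!\rangle\;\frac{P_0+\frac12r\bar r\,(w-w')^2}{(w-w')\sqrt{R(w)R(w')}} .$$

With the branch specified after (5.2),

$$-\langle\!\langle b_1b_2\rangle\!\rangle=\frac{\bar r-r}{2\sqrt{t_1t_2}}=\frac{\langle\sigma_1\sigma_2\rangle_{\rm free}}{\langle\sigma_1\sigma_2\rangle_{\rm fix}} .$$

Integrating over $w$ and $w'$ with the weights (4.1) yields (5.2).
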